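\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\x}{\mathbf{X}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A Classification of Algebras up to Silting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the silting theorem of Buan and Zhou preserves. Call two finite dimensional algebras silting equivalent if they are connected by a chain of algebras in which, of any two neighbours, one is the endomorphism algebra of a 2-term silting complex over the other. Let $\k$ be algebraically closed of characteristic zero. We show that $A\times\k^m$ and $B\times\k^m$ are silting equivalent for some $m$ if and only if (i) $A$ and $B$ have the same number of simple modules, and (ii) $\dim A/[A,A]=\dim B/[B,B]$. One can take $m=\ell+2$, where $\ell$ bounds the two Loewy lengths. In particular, every algebra of finite global dimension is, in this stable sense, silting equivalent to a semisimple algebra. The classification also holds in characteristic $p\geq\ell$, and this bound on $p$ is sharp.
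\end{abstract}

\maketitle

\section*{Introduction}

A tilting module $T$ over a finite dimensional algebra $A$ ties $A$ closely to $\End_A(T)$. The theorem of Brenner and Butler \cite{bb} compares the two module categories, and the derived categories are equivalent \cite{h}. Repeated tilting therefore gives a fine equivalence relation on algebras. It preserves Hochschild homology and cohomology \cite{r}, cyclic homology \cite{k}, the Cartan determinant and finiteness of the global dimension. Its classes are understood only for special families, such as the piecewise hereditary algebras \cite{hrs}.

Buan and Zhou \cite{bz1} extended the Brenner--Butler theorem to 2-term silting complexes $\p$. In their theorem the algebra $\End(\p)$ gives back only a factor algebra of $A$, so some information is lost. It is natural to ask how much. They showed that over a hereditary algebra $\End(\p)$ is shod \cite{bz2}. They also showed that $\End(\p)$ has global dimension at most $7$ if $A$ has global dimension at most $2$, and that there is no such bound in general \cite{bz3}. Endomorphism algebras of longer silting complexes over hereditary algebras and categories are studied in \cite{allt,dfp}. These results concern one silting step from a special class of algebras.

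In this paper we consider all algebras and any number of steps. We classify algebras up to the equivalence relation generated by $A\mapsto\End(\p)$, where one is allowed to add copies of the ground field as direct factors. Over an algebraically closed field of characteristic zero, two integers form a complete invariant: the number of simple modules, and the dimension of
\[\HH_0(A)=A/[A,A].\]
So in this stable sense the degree zero part of Hochschild homology survives, and there are no further invariants.

That these two integers are invariant is easy, and follows for instance from \cite{ai} and \cite{k}. The new result is that they are complete. The only silting complexes needed in the proof are mutations of the regular module, in the sense of \cite{ai}, and progenerators. We combine them with a way of adding a simple module to an algebra which is familiar from \cite{mv,dr}. The final induction uses the Euler derivation of a filtration. This idea comes from Goodwillie's proof of the nilpotent invariance of periodic cyclic homology \cite{g}.

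The result has three limitations. The chains we construct contain steps in both directions, so we do not describe the algebras reached from a given one by forward steps alone. Some semisimple factors must be added, and we do not know the least number needed. Finally, in small characteristic there is a further invariant, and we do not obtain a classification there.

Section 1 fixes notation and contains the main theorem. In Section 2 we derive the invariance of $\HH_0$ from the silting theorem, and compute two kinds of mutations. In Section 3 we show how to factor out certain ideals of commutators. The main theorem is proved in Section 4, and Section 5 contains consequences and examples.

\section{Background and main result}

All algebras are finite dimensional over a field $\k$, and all modules are finite dimensional. Modules are right modules unless stated otherwise. Maps are composed from right to left, so $\Hom_A(eA,fA)=fAe$ for idempotents $e,f$. We write $|A|$ for the number of simple $A$-modules, up to isomorphism. The algebra $A$ is \emph{split} if its quotient by the radical is a product of matrix algebras over $\k$. For subspaces $X,Y$ of $A$, we let $[X,Y]$ be the span of the elements $[x,y]=xy-yx$ with $x\in X$ and $y\in Y$.

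A complex $\p$ in $K^b(\proj A)$ is \emph{2-term silting} if it is concentrated in degrees $-1$ and $0$, satisfies $\Hom(\p,\p[1])=0$, and generates $K^b(\proj A)$ as a thick subcategory. Morphisms between complexes are taken in the homotopy category. We need the following part of the silting theorem.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 3.3]{bz1}}]\label{thm:bz}
Let $\p$ be a 2-term silting complex over $A$, and let $B=\End(\p)$. Then $|B|=|A|$, and there is a triangle $A\to\p'\to\p''\to A[1]$ with $\p',\p''$ in $\add\p$. Moreover, there is a 2-term silting complex $\q$ over $B$ such that $\End(\q)$ is a factor algebra of $A$.
\end{theorem}

\begin{definition}
\emph{Silting equivalence}, written $\sim$, is the smallest equivalence relation on isomorphism classes of algebras such that $A\sim\End(\p)$ for every 2-term silting complex $\p$ over $A$.
\end{definition}

We use three elementary properties without comment. Morita equivalent algebras are silting equivalent, since a progenerator is a 2-term silting complex. If $A\sim B$, then $A\times C\sim B\times C$ for every algebra $C$. If $A\sim B$, then $A^{\mathrm{op}}\sim B^{\mathrm{op}}$, since the duality $\Hom_A(-,A)[1]$ preserves 2-term silting complexes.

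For $r\geq0$, let
\[R_r=\k[x_1,\dots,x_r]/(x_1,\dots,x_r)^2.\]
Recall that if $\k$ is perfect or $A$ is split, then the radical of $A$ has a complement which is a subalgebra. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be algebras of Loewy length at most $\ell$.
\begin{itemize}
\item[(a)] If $A\sim B$, then $|A|=|B|$ and $\HH_0(A)\cong\HH_0(B)$.
\end{itemize}
Assume now that the characteristic of $\k$ is zero or at least $\ell$.
\begin{itemize}
\item[(b)] Suppose that $A=S\oplus J$, where $J$ is the radical and $S$ is a subalgebra. Let $r=\dim\HH_0(A)-\dim\HH_0(S)$. Then
\[A\times\k^{\ell+2}\ \sim\ S\times R_r\times\k^{\ell+1}.\]
\item[(c)] If $A$ and $B$ are split, then the following are equivalent:
\begin{itemize}
\item[(1)] $A\times\k^m\sim B\times\k^m$ for some $m\geq0$;
\item[(2)] $A\times\k^{\ell+2}\sim B\times\k^{\ell+2}$;
\item[(3)] $|A|=|B|$ and $\dim\HH_0(A)=\dim\HH_0(B)$.
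\end{itemize}
\end{itemize}
\end{theorem}

We briefly explain the proof of (b). A square-zero ideal $Z$ of $A$ defines a Hochschild 2-cocycle of $A/Z$ with values in $Z$. After one simple module has been added, a mutation replaces $Z$ by a sum of copies of the dual of $A/Z$. This bimodule has more coboundaries. If $Z$ is the last term of a filtration, then the Euler derivation gives a coboundary which cancels the part of the cocycle of highest weight. The outcome is a larger algebra with a shorter filtration, and the process can be repeated.

\section{2-term silting complexes, traces and idempotents}

For an endomorphism $u$ of a projective $A$-module, let $\tr u\in\HH_0(A)$ be its Hattori--Stallings trace. For a chain endomorphism $u$ of a bounded complex of projectives, put $\tr u=\sum_i(-1)^i\tr u^i$. This depends only on the homotopy class of $u$, and $\tr(uv)=\tr(vu)$. Together with Theorem~\ref{thm:bz}, the next result proves Theorem~\ref{thm:main}\,(a).

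\begin{proposition}\label{prop:trace}
Let $\p$ be a 2-term silting complex over $A$, and let $B=\End(\p)$. Then the trace induces an isomorphism $\HH_0(B)\to\HH_0(A)$.
\end{proposition}

\begin{proof}
Let $\x$ be in $\add\p$, and write $1_{\x}=\sum p_iq_i$ with $q_i\colon\x\to\p$ and $p_i\colon\p\to\x$. For $u\in\End(\x)$ we have $\tr u=\sum\tr(q_iup_i)$, so $\tr u$ is in the image of $\HH_0(B)$.

Let $g\colon A\to\p'$ be the first map in the triangle of Theorem~\ref{thm:bz}, and let $a\in A=\End_A(A)$. As $\Hom(\p''[-1],\p')=0$, there is a chain map $b\colon\p'\to\p'$ with $bg$ homotopic to $ga$. Together with a homotopy, $a$ and $b$ define a triangular endomorphism $c$ of the mapping cone of $g$, and $\tr c=\tr b-\tr a$. The cone is isomorphic to $\p''$. Hence $\HH_0(B)\to\HH_0(A)$ is surjective.

Now apply this to $\q$. Since $\End(\q)$ is a factor algebra of $A$, we get
\[\dim\HH_0(A)\geq\dim\HH_0(\End(\q))\geq\dim\HH_0(B).\]
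So the surjection is bijective.
\end{proof}

We next recall the mutations of the regular module \cite{ai}. Let $e$ be an idempotent of $A$, and let $f=1-e$. Choose a left $\add fA$-approximation $d\colon eA\to F$. That is, $F$ is in $\add fA$, and every map $eA\to fA$ factors through $d$. Put
\begin{equation}\label{eq:mut}
\x=(eA\xrightarrow{d}F),\qquad \p=\x\oplus fA,
\end{equation}
with $F$ and $fA$ in degree $0$. The approximation property gives $\Hom(\x,\p[1])=0$. Clearly $\Hom(fA,\p[1])=0$, and $\p$ generates both $fA$ and $eA$. So $\p$ is a 2-term silting complex. The four blocks of $\End(\p)$ are $\End_A(fA)=fAf$ and
\begin{equation}\label{eq:blocks}
\begin{split}
\Hom(\x,fA)&=\{u\in\Hom_A(F,fA)\mid ud=0\},\\
\Hom(fA,\x)&=\Hom_A(fA,F)/d\,(eAf),\\
\End(\x)&=\frac{\{(a,u)\in eAe\times\End_A(F)\mid da=ud\}}{\{(hd,dh)\mid h\in\Hom_A(F,eA)\}}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:prune}
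Let $X$ be a subset of $eAf$ such that $fAe\cdot X=0$ or $X\cdot fAe=0$. Then $A\sim A/U$ for every ideal $U$ contained in $AXA$.
\end{lemma}

\begin{proof}
Passing to opposite algebras if necessary, we assume that $fAe\cdot X=0$. Put $I=AXA$. It suffices to show that $A\sim A/I$, since the same statement for the image of $X$ in $A/U$ gives $A/U\sim A/I$.

We have $fI=0$. So reduction modulo $I$ does not change $fA$, $F$, or the spaces of maps from $eA$, $fA$ and $F$ into them. Hence $\overline{\p}=\p\otimes_AA/I$ is a complex of the form \eqref{eq:mut} over $A/I$. By \eqref{eq:blocks}, the homomorphism $\End(\p)\to\End(\overline{\p})$ is surjective on the block $\End(\x)$ and bijective on the other three blocks.

Homotopies lift, so an element of the kernel is represented by a pair $(a,0)$ with $a\in eIe$. Write $a=\sum x_jn_j$ with $x_j\in eAe\cdot X$ and $n_j\in fAe$. Choose $u_j\colon F\to fA$ with $n_j=u_jd$, and put $h=\sum x_ju_j$. Then $hd=a$. Also $dh=0$, because $fAe\cdot x_j=0$. So the kernel is zero, and $A\sim\End(\p)\cong\End(\overline{\p})\sim A/I$.
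\end{proof}

In particular, a triangular matrix algebra is silting equivalent to the product of its two diagonal blocks.

Now let $M$ be a left $A$-module and $N$ a right $A$-module. Suppose we are given a bimodule map $M\otimes_{\k}N\to A$, written $m\otimes n\mapsto mn$. These data define an algebra
\[A\langle M,N\rangle=\mat{A}{M}{N}{\k\oplus(N\otimes_AM)}.\]
The product of $n\in N$ and $m\in M$ is $n\otimes m$, and the remaining products are forced by associativity:
\begin{gather*}
m(n\otimes m')=(mn)m',\qquad(n\otimes m)n'=n(mn'),\\
(n\otimes m)(n'\otimes m')=n(mn')\otimes m'.
\end{gather*}

\begin{lemma}\label{lem:vertex}
We have $A\langle M,N\rangle\sim A\times\k$.
\end{lemma}

\begin{proof}
Write $\Gamma=A\langle M,N\rangle$. Let $f$ be the identity of the block $A$, and let $e=1-f$, so that $f\Gamma e=M$.

Assume first that $M$ is projective. Then there are $F\in\add f\Gamma$ and $d\colon e\Gamma\to F$ such that $d$ induces an isomorphism $\Hom_\Gamma(F,f\Gamma)\to\Hom_\Gamma(e\Gamma,f\Gamma)=M$. Form $\p$ as in \eqref{eq:mut}. By \eqref{eq:blocks} we have $\Hom(\x,f\Gamma)=0$. For each $a\in e\Gamma e$ there is exactly one $u$ with $da=ud$. The elements $hd$ are precisely those of $e\Gamma f\Gamma e=N\otimes_AM$, so $\End(\x)=\k$. Thus $\End(\p)$ is triangular with diagonal blocks $\k$ and $A$, and the claim follows.

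In general, choose an epimorphism $\widetilde M\to M$ with $\widetilde M$ projective, and let $M_0$ be its kernel. Pull the pairing back to $\widetilde M$. The kernel of $A\langle\widetilde M,N\rangle\to\Gamma$ is the ideal generated by $M_0$, and $M_0N=0$. So $A\langle\widetilde M,N\rangle\sim\Gamma$ by Lemma~\ref{lem:prune}.
\end{proof}

\section{Ideals of commutators}

By Proposition~\ref{prop:trace}, an ideal can be factored out by silting equivalences only if it is contained in $[A,A]$. In this section we treat three increasingly general kinds of such ideals.

\begin{lemma}\label{lem:one}
Let $e$ be an idempotent of $A$, and let $f=1-e$. Let $y\in fAe$ and $n\in eAf$ satisfy $nAy=0$, and assume that $U=\k yn$ is an ideal. Then $A\times\k\sim A/U\times\k$.
\end{lemma}

\begin{proof}
Put $M=Ae$ and $N=nA$, paired by the multiplication of $A$, and let $\Gamma=A\langle M,N\rangle$. Here $N\otimes_AM=nAe$. The ideal $U$ lies in $fAf$, so $UM\subseteq Ue=0$ and $NU\subseteq eU=0$. Hence $U$ is an ideal of $\Gamma$, and $\Gamma/U=(A/U)\langle M,N\rangle$.

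Regard $y$ as an element of the block $M$. Then $Ny=0$ by assumption, and the ideal of $\Gamma$ generated by $y$ contains $yn$. So $\Gamma\sim\Gamma/U$ by Lemma~\ref{lem:prune}. Now apply Lemma~\ref{lem:vertex} to both sides.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $I$ and $U$ be ideals of $A$ with $I^2=0$ and $U\subseteq[A,I]$. Then $A\times\k^2\sim A/U\times\k^2$.
\end{proposition}

\begin{proof}
Put $B=A/I$. Let $M$ consist of the rows of length two over $B$, and let $N$ consist of the columns of length two over $I$. As $I$ is a $B$-bimodule, matrix multiplication gives a pairing $M\otimes_\k N\to I\subseteq A$. Let $\Gamma=A\langle M,N\rangle$. We have $N\otimes_AM=\Mat_2(I)$. Since $I^2=0$, the products of $\Mat_2(I)$ with $M$, with $N$ and with itself vanish. So every subspace of $\Mat_2(I)$ is an ideal of $\Gamma$.

If $y\in N$ and $n\in M$ satisfy $ny=0$, it follows that $n\Gamma y=0$. Thus Lemma~\ref{lem:one} applies to $yn$, both in $\Gamma$ and in any quotient of $\Gamma$ by a subspace of $\Mat_2(I)$. For $x\in I$ and $b\in B$, the following products are of this kind:
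\begin{gather*}
\begin{pmatrix}x\\0\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix}=\mat{0}{x}{0}{0},\qquad
\begin{pmatrix}0\\x\end{pmatrix}\begin{pmatrix}1&0\end{pmatrix}=\mat{0}{0}{x}{0},\\
\begin{pmatrix}x\\bx\end{pmatrix}\begin{pmatrix}b&-1\end{pmatrix}=\mat{xb}{-x}{bxb}{-bx}.
\end{gather*}
They span the space $T$ of matrices whose diagonal entries have their sum in $[A,I]$. Indeed, the first two families give all off-diagonal matrices. Modulo these, the third gives $\operatorname{diag}(xb,-bx)$, and in particular $\operatorname{diag}(x,-x)$. By Lemma~\ref{lem:vertex} and repeated use of Lemma~\ref{lem:one}, we obtain
\begin{equation}\label{eq:gammabar}
A\times\k^2\sim\overline\Gamma(A,I)\times\k,\quad\text{where}\quad
\overline\Gamma(A,I)=\Gamma/T=\mat{A}{M}{N}{\k\oplus I/[A,I]}.
\end{equation}

Let $X\subseteq N$ consist of the columns with entries in $U$. As $U$ is an ideal contained in $[A,I]$, we have $XM=0$ in $\overline\Gamma(A,I)$. The ideal generated by $X$ is $X\oplus MX=X\oplus U$, and the quotient by it is $\overline\Gamma(A/U,I/U)$. So $\overline\Gamma(A,I)\sim\overline\Gamma(A/U,I/U)$ by Lemma~\ref{lem:prune}. Applying \eqref{eq:gammabar} to $A$ and to $A/U$ finishes the proof.
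\end{proof}

A \emph{filtration of length $L$} of an algebra $A$ is a chain of subspaces
\[A=F^0\supseteq F^1\supseteq\dots\supseteq F^L\supseteq F^{L+1}=0\]
with $F^iF^j\subseteq F^{i+j}$. Here $F^i=A$ for $i<0$ and $F^i=0$ for $i>L$. The inclusions need not be proper. We put
\[K(A)=\sum_{i=0}^L[F^i,F^{L-i}]\subseteq F^L.\]

\begin{corollary}\label{cor:top}
Let $A$ have a filtration of length $L\geq1$, and let $U$ be an ideal contained in $K(A)$. Then $A\times\k^3\sim A/U\times\k^3$.
\end{corollary}

\begin{proof}
Put $M=A$ and $N=F^1$, paired by multiplication, and let
\[\Gamma=A\langle M,N\rangle=\mat{A}{A}{F^1}{\k\oplus F^1},\qquad \widetilde U=\mat{U}{U}{U}{U}.\]
Then $\widetilde U$ is an ideal, and $\Gamma/\widetilde U=(A/U)\langle A/U,F^1/U\rangle$. By Lemma~\ref{lem:vertex} and Proposition~\ref{prop:linear}, it suffices to find an ideal $I$ of $\Gamma$ with $I^2=0$ and $\widetilde U\subseteq[\Gamma,I]$.

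Filter $\Gamma$ by non-negative rational weights. An element of $F^i$ has weight at least $i$ in the diagonal blocks, at least $i+\frac14$ in $M$, and at least $i-\frac14$ in $N$. The summand $\k$ has weight $0$. This filtration is multiplicative, and it vanishes in weights greater than $L+\frac14$. So the elements of weight at least $\frac L2+\frac14$ form an ideal $I$ with $I^2=0$. As $L\geq1$, this ideal contains the copy of $F^L$ in each of the four blocks.

Write $a_M$ and $a_N$ for the copies of an element $a$ in $M$ and $N$, and let $\iota=1_M$. Let $a\in F^i$ and $b\in F^j$, with $i+j=L$ and $0\leq i\leq j$, be elements of the block $A$. If $i=0$, then $b\in I$. If $i\geq1$, then
\[[a,b]=[\iota,(ab)_N]+[a_N,b_M],\]
and both $(ab)_N$ and $b_M$ are in $I$. So the upper left block of $\widetilde U$ is in $[\Gamma,I]$. The off-diagonal blocks consist of commutators of an idempotent with elements of $I$. Finally, the copy of $u\in U$ in the lower right block is $[u_N,\iota]+u$, where the last term is in the upper left block.
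\end{proof}

\section{A classification theorem}

We start with the mutation which enlarges the coefficients of a Hochschild cocycle. Let $Z$ be an ideal of $A$ with $Z^2=0$, and let $B=A/Z$. Let $W$ be a finite dimensional vector space, and let $t\colon Z\to W$ be a linear map with $t([A,Z])=0$. We do not assume that $t$ is surjective. Put $R=\k\oplus W$ with $W^2=0$, and define
\[C(A,Z,t)=\mat{A}{Z}{B}{R}.\]
Here $A$ acts naturally on the off-diagonal blocks, and $W$ acts on them as zero. For $z\in Z$ and $b\in B$ in these blocks, the products are
\[z\cdot b=zb\in A,\qquad b\cdot z=t(bz)\in W.\]
This multiplication is associative: the pairings are compatible with the actions of $A$ and $R$, and any product of three off-diagonal elements vanishes with either bracketing.

Consider the $B$-bimodule $H=\Hom_\k(B,W)$, where $(a\xi b)(c)=\xi(bca)$. Since $t$ vanishes on $[A,Z]$, the map
\[\tau\colon Z\to H,\qquad\tau(z)(c)=t(zc)=t(cz),\]
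is a bimodule homomorphism. Let $\psi\colon A\to H$ be any linear map extending $\tau$, and put
\begin{equation}\label{eq:beta}
\beta(a,b)=\psi(ab)-a\psi(b)-\psi(a)b.
\end{equation}
This vanishes if $a$ or $b$ is in $Z$. So it defines a Hochschild 2-cocycle $\beta\colon B\times B\to H$.

\begin{proposition}\label{prop:key}
There is an algebra $E(B,W,\beta)$, depending only on $B$, $W$ and $\beta$, such that
\[C(A,Z,t)\times\k^2\sim E(B,W,\beta)\times\k^2.\]
\end{proposition}

\begin{proof}
Write $C=C(A,Z,t)$, and let $e$ and $f$ be the identities of the blocks $A$ and $R$. All tensor products in this proof are over $\k$. Let $V=\Hom_\k(B,\k)$, with the left action $(av)(c)=v(ca)$. We identify $H=V\otimes W$ and $\End_\k(V)=V\otimes B$. Choose dual bases $(b_i)$ of $B=fCe$ and $(v_i)$ of $V$. Then
\[d=\sum_iv_i\otimes b_i\colon\ eC\longrightarrow F=V\otimes fC\]
is a left $\add fC$-approximation. Form $\p=\x\oplus fC$ as in \eqref{eq:mut}, and let $\Lambda=\End(\p)$, so that $C\sim\Lambda$. We compute $\Lambda$ by \eqref{eq:blocks}.

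We have $\Hom_C(F,fC)=R\otimes B$, and composition with $d$ is the projection onto $B$. We have $\Hom_C(fC,F)=V\otimes R=V\oplus H$, and $dz=\sum v_i\otimes t(b_iz)=\tau(z)$ for $z\in Z=eCf$. Hence
\[\Hom(\x,fC)=W\otimes B,\qquad\Hom(fC,\x)=V\oplus H/\tau(Z),\]
the last sum being one of vector spaces.

Next, $\End_C(F)=V\otimes R\otimes B=\End_\k(V)\oplus(H\otimes B)$. Composition with $d$ is the projection onto $\Hom_C(eC,F)=\End_\k(V)$. For $a\in A$, the element $da$ is the operator $\rho(a)$ by which $a$ acts on $V$. So the chain endomorphisms of $\x$ are the pairs $(a,\rho(a)+u)$ with $a\in A$ and $u\in H\otimes B$. We abbreviate such a pair to $(a,u)$. These pairs form the trivial extension $A\ltimes(H\otimes B)$. The homotopy $z\otimes b\in Z\otimes B=\Hom_C(F,eC)$ gives the pair $(zb,\tau(z)\otimes b)$. Thus
\[\End(\x)=\frac{A\ltimes(H\otimes B)}{\operatorname{span}\{(zb,\tau(z)\otimes b)\mid z\in Z,\ b\in B\}}.\]
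For $v\in V$ and $w\otimes b\in W\otimes B$, the products in $\Lambda$ are
\begin{equation}\label{eq:prod}
v\cdot(w\otimes b)=(0,v\otimes w\otimes b),\qquad(w\otimes b)\cdot v=v(b)w.
\end{equation}

The subspace $W$ is a square-zero ideal of $C$. So the classes of the chain maps with all matrix entries in $W$ form an ideal $I$ of $\Lambda$ with $I^2=0$. Its blocks are $W$, $W\otimes B$, $H/\tau(Z)$ and the image of $H\otimes B$.

Let $\sigma\colon H\otimes B\to H$ be the surjective bimodule map $\xi\otimes b\mapsto\xi b$. Let $U\subseteq I$ be the sum of $H/\tau(Z)$ and the image of $\ker\sigma$ in $\End(\x)$. This is an ideal. Indeed, both summands are stable under the diagonal blocks, and their products with $W\otimes B\subseteq I$ vanish. Finally, the product of $\ker\sigma$ with $\Hom(fC,\x)$ lies in $H/\tau(Z)$.

We claim that $U\subseteq[\Lambda,I]$. For $x\in H/\tau(Z)$ we have $x=[1_{\x},x]$. Let $u=\sum v'_j\otimes w_j\otimes b'_j$ be in $\ker\sigma$. Then $\sum v'_j(b'_j)w_j=\sigma(u)(1)=0$. So \eqref{eq:prod} gives $(0,u)=\sum[v'_j,w_j\otimes b'_j]$, which proves the claim. By Proposition~\ref{prop:linear}, we get $C\times\k^2\sim\Lambda/U\times\k^2$.

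It remains to describe $\Lambda/U$. Give $B\oplus H$ the multiplication
\[(a,\xi)(b,\eta)=(ab,\ a\eta+\xi b-\beta(a,b)).\]
By \eqref{eq:beta}, the map $(a,u)\mapsto(a+Z,\ \sigma(u)-\psi(a))$ is a surjective homomorphism from $A\ltimes(H\otimes B)$ to $B\oplus H$. It vanishes on the pairs $(zb,\tau(z)\otimes b)$. An element of its kernel has the form $(z,u)$ with $z\in Z$ and $\sigma(u)=\tau(z)$. After subtracting $(z,\tau(z)\otimes1)$, it lies in $\ker\sigma$. Therefore
\[\Lambda/U\cong\mat{B\oplus H}{V}{W\otimes B}{R}.\]
The diagonal blocks act on the off-diagonal ones through $B$ and through $\k$. By \eqref{eq:prod}, the remaining products are $v\cdot(w\otimes b)=(0,(v\otimes w)b)$ and $(w\otimes b)\cdot v=v(b)w$. This description involves only $B$, $W$ and $\beta$.
\end{proof}

We say that a filtration of $A$ has \emph{base} $A_0$ if $A_0$ is a subalgebra, containing $1$, with $A=A_0\oplus F^1$. The next result is the induction step. It is the only place where the characteristic is used.

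\begin{proposition}\label{prop:step}
Let $A$ have a filtration of length $L\geq1$ with base $A_0$, and assume that $L$ is invertible in $\k$. Then there is an algebra $A'$ with $A\times\k^4\sim A'\times\k^3$, such that the following hold.
\begin{itemize}
\item[(a)] If $L\geq2$, then $A'$ has a filtration of length $L-1$ with a base $A_0'\sim A_0\times\k$.
\item[(b)] If $L=1$, then $A'\sim A_0\times R_r$ for some $r\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Z=F^L$, $B=A/Z$ and $W=Z/K(A)$, and let $t\colon Z\to W$ be the projection. Then $Z^2=0$ and $t([A,Z])=0$. Write $F^iB$ for the image of $F^i$ in $B$.

We first compare $A$ with $C(A,Z,t)$. Pair $M=Z$ and $N=B$ by multiplication. Since $B\otimes_AZ=Z$, we get
\[\Gamma=A\langle Z,B\rangle=\mat{A}{Z}{B}{\k\oplus Z}.\]
The copy $U$ of $K(A)$ in the lower right block is an ideal, and $\Gamma/U=C(A,Z,t)$. The algebra $\Gamma$ has a filtration of length $L$, given by
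\[F^i\Gamma=\mat{F^i}{Z}{F^iB}{Z}\qquad(1\leq i\leq L).\]
The copies of $z\in Z$ in the two diagonal blocks differ by the commutator of $1\in N$ and $z\in M$. Hence $U\subseteq K(\Gamma)$. Lemma~\ref{lem:vertex} and Corollary~\ref{cor:top} now give
\begin{equation}\label{eq:first}
A\times\k^4\sim C(A,Z,t)\times\k^3.
\end{equation}

We next choose the map $\psi$. For $1\leq i\leq L$, take a subspace $A_i$ with $F^i=A_i\oplus F^{i+1}$. Write $x=\sum_{i=0}^Lx_i$ with $x_i\in A_i$ for the resulting decomposition of $x\in A$, and define
\[\psi(x)(y)=\sum_{i=1}^L\frac iL\,t(x_i\,y_{L-i})\qquad(x,y\in A).\]
This vanishes for $y\in Z$, so $\psi(x)$ is an element of $H=\Hom_\k(B,W)$. For $z\in Z$ we have $\psi(z)(y)=t(zy_0)=t(zy)$, so $\psi$ extends $\tau$. For $x\in F^i$ and $y\in F^j$ with $i,j\geq0$, we have
\begin{equation}\label{eq:euler}
\psi(x)(y)=\begin{cases}\frac iL\,t(xy)&\text{if }i+j=L,\\0&\text{if }i+j>L.\end{cases}
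\end{equation}

Let $\beta$ be given by \eqref{eq:beta}, so that
\[\beta(a,b)(c)=\psi(ab)(c)-\psi(b)(ca)-\psi(a)(bc).\]
Let $a\in F^i$, $b\in F^j$ and $c\in F^l$, with $i,j,l\geq0$. If $i+j+l>L$, then all three terms vanish. If $i+j+l=L$, then $[a,bc]\in K(A)$, and \eqref{eq:euler} gives
\[\beta(a,b)(c)=\frac{i+j}L\,t(abc)-\frac jL\,t(bca)-\frac iL\,t(abc)=0.\]
For $s\geq0$, put $H^s=\{\xi\in H\mid\xi(F^{L-s}B)=0\}$. Then $H^0=H$, and $H^s=0$ for $s\geq L$. The definition of the bimodule structure and the computation above give
\begin{equation}\label{eq:weights}
F^iB\cdot H^s+H^s\cdot F^iB\subseteq H^{i+s},\qquad\beta(F^iB,F^jB)\subseteq H^{i+j}.
\end{equation}
Also $\beta(A_0,A_0)=0$, because $\psi$ vanishes on the subalgebra $A_0$. So all values of $\beta$ lie in the sub-bimodule $H^1$.

Let $A^*=B\oplus H^1$, with the multiplication
\[(a,\xi)(b,\eta)=(ab,\ a\eta+\xi b+\beta(a,b)).\]
Then $H^1$ is a square-zero ideal of $A^*$ with quotient $B$. Define $t^*\colon H^1\to W$ by $t^*(\xi)=\xi(1)$. We have $t^*(c\xi)=\xi(c)=t^*(\xi c)$. So $t^*$ vanishes on $[A^*,H^1]$, and the associated map $H^1\to H$ is the inclusion. The map $(b,\xi)\mapsto\xi$ extends this inclusion to $A^*$, and the cocycle which \eqref{eq:beta} attaches to it is again $\beta$. Put
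\[A'=C(A^*,H^1,t^*)=\mat{A^*}{H^1}{B}{\k\oplus W}.\]
Two applications of Proposition~\ref{prop:key} give
\[C(A,Z,t)\times\k^2\sim E(B,W,\beta)\times\k^2\sim A'\times\k^2.\]
Together with \eqref{eq:first}, this shows that $A\times\k^4\sim A'\times\k^3$.

If $L=1$, then $H^1=0$ and $A^*=B\cong A_0$. So $A'$ is triangular with diagonal blocks $A_0$ and $\k\oplus W$, and (b) follows.

Let $L\geq2$. Put $F^0A'=A'$, $F^LA'=0$ and
\[F^sA'=\mat{F^sB\oplus H^s}{H^s}{F^sB}{W}\qquad(1\leq s\leq L-1).\]
We check that this is multiplicative. The product of $b\in F^iB$ in the lower left block and $\xi\in H^s$ in the upper right block is $\xi(b)\in W$, and this is zero if $i+s\geq L$. The products of $W$ with the off-diagonal blocks and with itself vanish, and the remaining ones are covered by \eqref{eq:weights}. Since $\beta(A_0,A_0)=0$, the subspace
\[A_0'=\mat{A_0}{0}{A_0}{\k}\]
is a subalgebra, and it is a complement of $F^1A'$. It is triangular, so $A_0'\sim A_0\times\k$. This proves (a).
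\end{proof}

\begin{theorem}\label{thm:filtered}
Let $A$ have a filtration of length $L\geq1$ with base $A_0$, and assume that $L!$ is invertible in $\k$. Then, for some $r\geq0$,
\[A\times\k^{L+3}\sim A_0\times R_r\times\k^{L+2}.\]
\end{theorem}

\begin{proof}
For $L=1$ this is Proposition~\ref{prop:step}\,(b). For $L\geq2$, Proposition~\ref{prop:step}\,(a) and induction give
\[A\times\k^{L+3}\sim A'\times\k^{L+2}\sim A_0'\times R_r\times\k^{L+1}\sim A_0\times R_r\times\k^{L+2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) was proved in Section 2. Part (b) is trivial for $\ell=1$. For $\ell\geq2$, apply Theorem~\ref{thm:filtered} with $F^i=J^i$, $L=\ell-1$ and $A_0=S$. The value of $r$ is determined by (a), since $\dim\HH_0(R_r)=r+1$.

In (c), it is clear that (2) implies (1), and (1) implies (3) by (a). If $A$ is split and $n=|A|$, then $S$ is Morita equivalent to $\k^n$. So (b) gives
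\[A\times\k^{\ell+2}\sim R_r\times\k^{n+\ell+1},\qquad r=\dim\HH_0(A)-n.\]
The right hand side depends only on the two integers in (3). Hence (3) implies (2).
\end{proof}

\section{Consequences and examples}

\subsection{Stable silting classes}

In this subsection, $\k$ is algebraically closed of characteristic zero. We call $A$ and $B$ \emph{stably silting equivalent} if $A\times\k^m\sim B\times\k^m$ for some $m$.

\begin{corollary}
Every non-zero algebra is stably silting equivalent to exactly one of the algebras
\[\k[x]/(x^{r+1})\times\k^{n-1}\qquad(n\geq1,\ r\geq0).\]
In particular, every stable class contains a commutative symmetric algebra of finite representation type.
\end{corollary}

\begin{proof}
The displayed algebra has $n$ simple modules, and its $\HH_0$ has dimension $n+r$. For any algebra $A$ with radical $J$, we have $\dim\HH_0(A)\geq\dim\HH_0(A/J)=|A|$. Now apply Theorem~\ref{thm:main}\,(c).
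\end{proof}

\begin{corollary}
An algebra $A$ is stably silting equivalent to a semisimple algebra if and only if its radical is contained in $[A,A]$. This holds whenever $A$ has finite global dimension. So two algebras of finite global dimension are stably silting equivalent if and only if they have the same number of simple modules.
\end{corollary}

\begin{proof}
The radical lies in $[A,A]$ if and only if $\dim\HH_0(A)=|A|$, so the first statement follows from Theorem~\ref{thm:main}\,(c). By a theorem of Lenzing \cite{l}, every nilpotent element of a finite dimensional algebra of finite global dimension is a sum of commutators.
\end{proof}

\subsection{The hypotheses}

We end by showing that neither the extra factors nor the assumption on the characteristic can be removed.

\begin{remark}
Over a local algebra, every silting complex is a shift of a progenerator \cite[Theorem 2.26]{ai}. So for algebras with one simple module, silting equivalence is Morita equivalence. Thus $\k[x]/(x^3)$ and $R_2$ are not silting equivalent. In characteristic different from $2$, they become so after multiplication by $\k^5$. We do not know whether $\ell+2$ in Theorem~\ref{thm:main} can be replaced by an absolute constant.
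\end{remark}

\begin{remark}
Let $\k$ have characteristic $p>0$. Then $a\mapsto a^p$ induces an additive map $\pi$ on $\HH_0(A)$, and the trace satisfies $\tr(u^p)=\pi(\tr u)$. So the isomorphism of Proposition~\ref{prop:trace} commutes with $\pi$. For $R_p\times\k^m$ we have $\ker\pi^2=\ker\pi$. For $\k[x]/(x^{p+1})\times\k^m$, the class of $x$ is in $\ker\pi^2$ but not in $\ker\pi$. Hence these two algebras are not silting equivalent for any $m$, although they satisfy condition (3) of Theorem~\ref{thm:main}\,(c). So that statement, which holds for $\ell\leq p$, fails for $\ell=p+1$. The classification in this range remains open.
\end{remark}

\end{document}
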